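\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bg}{{\bf g}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{{\rm Re}\,}
\begin{document}

\title{On the internal condensate of interacting bosons in traps and in self-bound clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the proposal of Pethick and Pitaevskii (Phys.\ Rev.\ A {\bf 62},
033609 (2000)) that all but a finite number of $N$ attracting bosons are
condensed once the center-of-mass motion is removed. With the coordinates
originally proposed, we find that no state can have a condensate fraction above
$1/2+\pi/8$ as $N\to\infty$. With Jacobi coordinates, the condensate number
equals, up to an explicit error, the largest Penrose--Onsager condensate number
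obtainable by changing only the center-of-mass state. This holds for any
interaction and temperature. For the exact ground state of a mean-field gas with
a unique, nondegenerate Hartree minimum, we then prove that the internal
depletion is bounded and that the internal excitations have a gap. Both bounds
are uniform in $N$ and persist as the trap is switched off. For the
one-dimensional bright soliton the depletion tends to $1/12$ of a particle.
\end{abstract}

\maketitle

When a superfluid fills a vessel, the walls determine where the condensate is.
A cloud of atoms in a weak trap, a bright soliton, or a helium droplet can move
as a whole, and the uncertainty in its position may greatly exceed its size.
This motion has no effect on the internal structure of the cloud, but it has a
large effect on the quantities by which condensation is normally recognized. Our
aim is to find how many particles of such a cloud are condensed when the
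particles interact. We treat $N$ spinless bosons in $d$ dimensions, and set
$\hbar$ and the particle mass equal to unity.

The standard test for condensation, due to Penrose, Onsager, and Yang \cite{po},
is based on the density matrix
\begin{equation}
\rho(\br,\br')=N\int d\br_2\ldots d\br_N\,
\Psi(\br,\br_2,\ldots,\br_N)\Psi^*(\br',\br_2,\ldots,\br_N).
\label{lab}
\end{equation}
Its eigenvalues $\lambda_1\ge\lambda_2\ge\ldots$ add up to $N$, and one speaks
of a condensate if $\lambda_1$ is of order $N$. We call $N-\lambda_1$ the
depletion.

Wilkin, Gunn, and Smith \cite{wilkin} found that for a rotating, weakly
attracting cloud $\rho$ has many comparable eigenvalues, although only the
center of mass is excited. Pethick and Pitaevskii \cite{pp} therefore introduced
an internal density matrix, and argued that its depletion is of order unity (see
also the discussion by Gajda \cite{gajda}). Yamada {\em et al.}\ \cite{yamada}
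evaluated this matrix for the ideal gas and found it to be fragmented. They
showed that the corresponding matrix in Jacobi coordinates, which had been used
for nuclei \cite{suzuki}, gives complete condensation of the ideal gas, and
proposed it for interacting systems as well. For an interacting mean-field gas
in a fixed trap, Bogoliubov theory has been justified rigorously
\cite{gs,lnss}, but the estimates deteriorate as the trap is weakened. Without a
trap, Brooks and Seiringer \cite{bs} obtained the ground-state energy to order
unity, and constructed approximate ground states whose depletion grows
arbitrarily slowly with $N$. They worked in the laboratory frame, where, as they
pointed out, approximate ground states cannot have bounded depletion. Below we
first derive inequalities for the two internal matrices that hold for every
internal state. We then prove that the exact interacting ground state has
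bounded internal depletion, with or without a trap.

Let us begin with the definition of Ref.\ \cite{pp}. The internal wave function
$\psi$ is a symmetric function of the coordinates $\bq_i=\br_i-{\bf R}$, where
${\bf R}$ is the center of mass. Eliminating $\bq_N$ by means of
$\sum_i\bq_i=0$, as in Ref.\ \cite{yamada}, one has
\begin{equation}
\rho^{\rm PP}(\bq,\bq')=N\int d\bq_2\ldots d\bq_{N-1}\,
\psi(\bq,\bq_2,\ldots,\bq_{N-1})\psi^*(\bq',\bq_2,\ldots,\bq_{N-1}).
\end{equation}
Since $\sum_{i\le N}\bp_i\cdot\bq_i=\sum_{i<N}(\bp_i-\bp_N)\cdot\bq_i$, the
momentum conjugate to $\bq_i$ is $\bp_i-\bp_N$. The squared modulus of the
Fourier transform of $\psi$ is thus a probability density for the differences of
the $N$ momenta, and it is invariant under all permutations. In particular, all
$N!$ orderings of one Cartesian component $p_1,\ldots,p_N$ are equally likely.

Let $t$ be the probability that $p_1<p_N$, given $\bp_i-\bp_N$ for $2\le i<N$.
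Take any normalized orbital, and let $a^2$ and $b^2=1-a^2$ be its weights at
negative and positive values of this component of the momentum. The Schwarz
inequality, applied in each of the two half spaces, shows that the fraction of
particles in the orbital is at most the average of $(a\sqrt t+b\sqrt{1-t})^2$.
The average of $t$ is $1/2$ and $2ab\le1$, so this is at most
$1/2+\av{\sqrt{t(1-t)}}$. Now the rank $j$ of $p_N$ among $p_2,\ldots,p_N$ is
fixed by the given momenta, and takes the values $1,\ldots,N-1$ with equal
probability. For given $j$ the average of $t$ is $j/N$, because $p_1$ is equally
likely to fall in each of the $N$ intervals defined by the other momenta. Since
$\sqrt{t(1-t)}$ is concave, the largest eigenvalue satisfies
\begin{equation}
\frac{\lambda_1^{\rm PP}}{N}\le\frac12+
\frac{1}{N(N-1)}\sum_{j=1}^{N-1}\sqrt{j(N-j)} .
\label{nogo}
\end{equation}
The right side is less than unity for $N\ge3$, and tends to
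$1/2+\pi/8\approx0.893$. By convexity the bound also holds for mixed states. The
fragmentation found in Ref.\ \cite{yamada} is therefore unavoidable: for large
$N$, this definition places more than a tenth of the particles outside the
condensate in every state.

The difficulty arises because momenta are measured relative to a single
particle. To measure them relative to the whole cloud we put $\eta=1-1/N$ and
use the Jacobi coordinate $\bx=\sqrt\eta\,(\br_1-{\bf R}')$, where ${\bf R}'$ is
the center of mass of particles $2,\ldots,N$. Denoting the internal coordinates
of these particles by $\xi$, we define \cite{suzuki,yamada}
\begin{equation}
\rho^{\rm J}(\bx,\bx')=N\int d\xi\,\psi(\bx,\xi)\psi^*(\bx',\xi),
\end{equation}
with eigenvalues $\lambda^{\rm J}_1\ge\lambda^{\rm J}_2\ge\ldots$. We shall
compare $\rho^{\rm J}$ with $\rho$ for a product of an internal state and a
center-of-mass state. Either factor may be mixed, so that thermal equilibrium in
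a harmonic trap is included. With ${\bf X}=\sqrt N\,{\bf R}$ and
${\bf s}=\sqrt{N-1}\,{\bf R}'$ we have
\begin{equation}
\br_1=\sqrt\eta\,\bx+{\bf X}/\sqrt N,\qquad
{\bf s}=\sqrt\eta\,{\bf X}-\bx/\sqrt N ,
\label{rot}
\end{equation}
and $\rho$ is obtained by taking the trace over ${\bf s}$ and $\xi$. The
rotation (\ref{rot}) is used to extract internal densities of nuclei
\cite{navratil}. In optics it describes a beam splitter, and the two
calculations that follow are adapted from that setting.

If the center-of-mass wave function is $\chi({\bf X})$, the occupation of a
laboratory orbital $\phi$ is ${\rm Tr}\,\rho^{\rm J}T^\dagger T$, where $T$ has
the kernel $T({\bf s},\bx)=\eta^{-d/2}\phi^*(\br_1)\chi({\bf X})$. The change of
variables from $({\bf s},\bx)$ to $(\br_1,{\bf X})$ preserves volume, so
${\rm Tr}\,T^\dagger T=\eta^{-d}$. The total occupation of $m$ orthonormal
orbitals is therefore ${\rm Tr}\,\rho^{\rm J}Y$, with $0\le Y\le1$ and
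${\rm Tr}\,Y=m\eta^{-d}$. By linearity this remains true for a mixed
center-of-mass state. The operator $\eta^dY$ lies between 0 and 1 and has trace
$m$, so $\eta^d\,{\rm Tr}\,\rho^{\rm J}Y\le\sum_{j\le m}\lambda_j^{\rm J}$.
Using $N(1-\eta^d)\le d$, we find that for every center-of-mass state and every
$m$,
\begin{equation}
\sum_{j\le m}\lambda_j\le\sum_{j\le m}\lambda_j^{\rm J}+d .
\label{upper}
\end{equation}

For a bound in the other direction, let $\bp_x$ be conjugate to $\bx$, and let
$\hat n=(\bx^2/\ell^2+\ell^2\bp_x^2-d)/2$ be the number of quanta of an
oscillator of length $\ell$. We choose $\ell$ to minimize $\av{\hat n}$, whose
value is then
\begin{equation}
\nu=\big(\av{\bx^2}\av{\bp_x^2}\big)^{1/2}-d/2 ,
\end{equation}
and we take for $\chi$ the ground state of the same oscillator. According to
Eq.\ (\ref{rot}) the creation operators are related by
$a_x^\dagger=\sqrt\eta\,a_{r_1}^\dagger-a_s^\dagger/\sqrt N$. Hence, if in the
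trace over ${\bf s}$ we keep only the oscillator ground state, we obtain
$\rho\ge D\rho^{\rm J}D$, where $D=\eta^{\hat n/2}$. The nonzero eigenvalues
$\beta_j$ of $D\rho^{\rm J}D$ are also those of
$(\rho^{\rm J})^{1/2}D^2(\rho^{\rm J})^{1/2}\le\rho^{\rm J}$. Thus both
$\lambda_j$ and $\lambda_j^{\rm J}$ are at least $\beta_j$, while
$\sum_j\beta_j=N\av{\eta^{\hat n}}\ge N-\nu$. For this center-of-mass state,
therefore,
\begin{equation}
\sum_j|\lambda_j-\lambda_j^{\rm J}|\le2\nu ,
\label{spectra}
\end{equation}
and no single difference exceeds $\nu$. Together with Eq.\ (\ref{upper}) this
gives
\begin{equation}
\lambda_1^{\rm J}-\nu\le\sup_{\rm cm}\lambda_1\le\lambda_1^{\rm J}+d ,
\label{equiv}
\end{equation}
where the supremum is over center-of-mass states. Whenever $\nu\ll N$, the
internal condensate fraction is the largest Penrose--Onsager fraction that can
be reached by acting on the center of mass alone. This condition is mild. For a
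three-dimensional droplet with fixed density and kinetic energy per particle,
$\nu$ is of order $N^{1/3}$, however strong the correlations are.

We now turn to the interacting ground state. Consider the Hamiltonian
\begin{equation}
H=\sum_i\frac{\bp_i^2+\omega^2\br_i^2}{2}+\frac1{N-1}\sum_{i<j}v(\br_{ij})
=\frac{{\bf P}^2}{2N}+\frac{N\omega^2{\bf R}^2}{2}+H_{\rm int},
\end{equation}
where $\br_{ij}=\br_i-\br_j$ and ${\bf P}$ is the total momentum. We take
$d\le3$. The potential $v$ is real and even, and is the sum of a
square-integrable function and a bounded function that vanishes at infinity.
This implies $|v|\le\epsilon\bp^2+C_\epsilon$ for every $\epsilon>0$. The
Hartree functional for the internal motion is
\begin{equation}
{\cal E}_\omega[f]=\frac12\int|\nabla f|^2+\frac12\iint
\Big[v(\br-\br')+\frac{\omega^2}{2}|\br-\br'|^2\Big]|f(\br)|^2|f(\br')|^2 ,
\qquad\|f\|=1 .
\end{equation}
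It is translation invariant, and its infimum $e(\omega)$ equals that of the
usual functional with a trap. We make two assumptions about it at some frequency
$\omega_0\ge0$.

(a) There is an even minimizer $u\ge0$ with $\|\br u\|<\infty$, and every
minimizing sequence converges in norm to $u$ after translations and changes of
phase.

(b) For $z\perp u$, let $B[z]$ be the second-order term of
${\cal E}_{\omega_0}[(1-\|z\|^2)^{1/2}u+z]$. Then $B[z]\ge\kappa_0\|z\|^2$, with
$\kappa_0>0$, whenever $\re\av{\nabla u|z}=0$.

These say that the minimum is unique and nondegenerate apart from the
symmetries, and they are of the same kind as the assumptions of Ref.\ \cite{bs}.
For $\omega_0>0$ they hold by perturbation of the oscillator if $v$ is
sufficiently weak. For $\omega_0=0$ they hold, for example, for a $1/r$
attraction of any strength in three dimensions \cite{newton,bs}.

Our main result is the following. {\em Under assumptions (a) and (b) there are
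positive constants $C$, $\Gamma$, $N_0$ and a neighborhood of $\omega_0$ in
$[0,\infty)$ such that, for all $N\ge N_0$ and all $\omega$ in this
neighborhood, $H_{\rm int}$ has a nondegenerate ground state separated from the
rest of its spectrum by at least $\Gamma$, and in this state}
\begin{equation}
\lambda_1^{\rm J}\ge N-C .
\label{main}
\end{equation}
The center of mass may be in any state, and may carry any angular momentum. To
prove this we pin the cloud, show that the pinned system has a gap, and transfer
the gap to $H_{\rm int}$. A sum rule then bounds the depletion.

It suffices to show that, along any sequence with $N\to\infty$ and
$\omega\to\omega_0$, the gap stays away from zero and the depletion stays
bounded. Fix a length $L\ge1$, let $g(x)=L\tanh(x/L)$, and let $\bg(\br)$ be the
vector with components $g(r_\alpha)$. We define
\begin{equation}
K_0=H_{\rm int}+\frac{{\bf P}^2}{2N},\qquad
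K=K_0+\frac{{\bf G}^2}{2N},\qquad{\bf G}=\sum_i\bg(\br_i).
\end{equation}
The operator $K_0$ describes untrapped particles with the pair potential
$(v+\eta\omega^2r^2/2)/(N-1)$. In what follows $C$ and $c$ are positive
constants that may depend on $L$ but not on $N$, and $o(1)$ refers to
$N\to\infty$ at fixed $L$. We write $\epsilon_L$ for quantities independent of
$N$ that vanish as $L\to\infty$, and put $e=e(\omega_0)$.

We use two results from Ref.\ \cite{lnr} (Theorem 1.1 and Secs.\ 2 and 3).
First, the ground-state energy per particle tends to the Hartree infimum, with
or without a trap. Since this energy increases with $\omega$ and $e(\omega)$ is
continuous, $K_0\ge Ne-o(N)$. Second, if the one-particle density matrices,
divided by $N$, converge in trace norm, then along a subsequence all reduced
density matrices converge to those of a mixture of normalized product states
(the quantum de Finetti theorem).

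We first show that states with $\av{K_0}\le Ne+o(N)$ have a finite size, in the
sense that
\begin{equation}
\av S\le\epsilon_L+o(1),\qquad
S=\frac1{2N^2}\sum_{i,j}\min(4,r_{ij}^2/L^2).
\label{size}
\end{equation}
For $\omega_0>0$ this is clear, because $\av{r_{12}^2}$ is bounded. For
$\omega_0=0$ we discard the positive harmonic term and use the state as a trial
state for the potential $v+\tau\phi$, where $\tau>0$ and
$\phi=4-\min(4,r^2/L^2)$. If $e_\tau$ is the Hartree infimum for that potential,
we obtain $\liminf\av{\phi(\br_{12})}\ge2(e_\tau-e)/\tau$. Functions whose
perturbed energy is within $\tau^2$ of $e_\tau$ form a minimizing sequence for
${\cal E}_0$ as $\tau\to0$. By (a) the right side therefore tends to
$\iint\phi(\br-\br')u^2(\br)u^2(\br')$, and Eq.\ (\ref{size}) follows.

Suppose now that $\av K\le Ne+o(N)$. Then $\av{{\bf G}^2}=o(N^2)$, and
Eq.\ (\ref{size}) holds with any length in place of $L$. If particle 1 is far
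from the origin, then with high probability most of the others are close to it,
and $|{\bf G}|$ is of order $N$. Hence no probability escapes to infinity. As
the kinetic energy per particle is bounded, the de Finetti theorem applies along
a subsequence. By lower semicontinuity of the energy, almost every orbital $f$
in the mixture minimizes ${\cal E}_{\omega_0}$, and $\av{{\bf G}^2}=o(N^2)$
implies $\int\bg|f|^2=0$. Because $g$ is odd and strictly increasing, $f$ equals
$u$ up to a phase. We conclude that
\begin{equation}
\av K\le Ne+o(N)\quad\mbox{implies}\quad\av{u|\rho|u}=N-o(N).
\label{rough}
\end{equation}

Next we expand $K$ about the condensate. Let $u_N\ge0$ minimize
${\cal E}_{\sqrt\eta\omega}$, with energy $e_N$, and translate it so that
$\int\bg u_N^2=0$. A minimizer exists by compactness if $\omega>0$, and by (a)
otherwise. Since $e_N\to e$, assumption (a) gives $u_N\to u$ in norm, and the
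bound on the kinetic energy then gives $\int|u_N-u|^4\to0$. The term containing
$v$ therefore converges. The kinetic and harmonic terms are lower semicontinuous
and their sum converges, so each of them converges. In particular
$\omega(\br-\bar\br)u_N\to\omega_0\br u$ in norm, where $\bar\br=\int\br u_N^2$.

The pair potential in $K$, multiplied by $N-1$, is
$w(\br,\br')=v(\br-\br')+\eta\omega^2|\br-\br'|^2/2+\eta\,\bg(\br)\cdot\bg(\br')$.
Let $w_1(\br)$ and $w_2$ be its averages over one and both arguments with weight
$u_N^2$, and put $W=w-w_1(\br)-w_1(\br')+w_2$. Let $h=\bp^2/2+w_1-\mu$ be the
Hartree operator, for which $hu_N=0$. Then
\begin{equation}
K=E_{\rm H}+\sum_ih_i+\frac1{N-1}\sum_{i<j}W_{ij}
+\frac1{2N}\sum_i\Big(\bg^2(\br_i)-\int\bg^2u_N^2\Big),
\label{split}
\end{equation}
where $E_{\rm H}=Ne_N+\frac12\int\bg^2u_N^2$. The harmonic part of $W$ is
$-\eta\omega^2(\br-\bar\br)\cdot(\br'-\bar\br)$. By the preceding paragraph, the
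operator $k$ with kernel $u_N(\br)W(\br,\br')u_N(\br')$ converges in the
Hilbert--Schmidt norm. Also $h\ge(1-o(1))h_\infty-o(1)$, where $h_\infty$ is the
Hartree operator belonging to $u$.

The second-order term of the pinned Hartree energy is
$\av{z|h|z}+2\av{\re z|k|\re z}$. For the limiting operators it equals
$B[z]+2|\re\av{\bg u|z}|^2$. Write $z=z'+{\bf a}\cdot\nabla u$, with ${\bf a}$
real and $\re\av{\nabla u|z'}=0$. Translation invariance gives
$B[z]=B[z']\ge\kappa_0\|z'\|^2$, while
\[
\re\av{g(r_\alpha)u|z}=\re\av{g(r_\alpha)u|z'}
-\frac{a_\alpha}{2}\int g'(r_\alpha)u^2 .
\]
Here $\|\bg u\|\le\|\br u\|$, and the last integral is positive and increases
with $L$. The limiting form thus controls both $z'$ and ${\bf a}$, and is at
least $2\kappa\|z\|^2$, with $\kappa>0$ {\em independent of} $L$. For large $N$
it follows that, on functions orthogonal to $u_N$,
\begin{equation}
h\ge\kappa,\qquad h+2k\ge\kappa .
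\label{hess}
\end{equation}

Let $\Pi$ be the projector on $u_N$ and put $Q=1-\Pi$, $\cN=\sum_iQ_i$, and
$\cA=\sum_i(h_i+Q_i)$. The Bogoliubov Hamiltonian for the particles outside
$u_N$ is
\begin{equation}
H_{\rm B}=\sum_{l,m}\Big[(h+k)_{lm}a_l^\dagger a_m
+\frac12k_{lm}(a_l^\dagger a_m^\dagger+a_la_m)\Big],
\end{equation}
in a real basis orthogonal to $u_N$. When Eq.\ (\ref{hess}) holds and $k$ is
Hilbert--Schmidt, $H_{\rm B}$ is diagonalized by a unitary Bogoliubov
transformation, and has a unique ground state $\Omega$ with energy
$-{\rm Tr}\,k^2/2\kappa\le E_{\rm B}\le0$ (Ref.\ \cite{nns}, Theorem 2). The
quasiparticle energies form the spectrum of $[h^{1/2}(h+2k)h^{1/2}]^{1/2}$, and
are therefore at least $\kappa$. The same theorem applied to $H_{\rm B}-c\cA$,
with $c$ small, gives $H_{\rm B}\ge c\cA-C$.

To compare $K$ with $H_{\rm B}$ we follow the method of Ref.\ \cite{lnss}. We
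identify the $N$-particle states with the Fock states of the excited particles
that have $\cN\le N$, and insert $\Pi+Q$ for each particle on both sides of
$W_{12}$. Consider a state containing only components with $\cN\le\delta N$,
where $\delta$ is small and fixed. Terms in which one particle stays in the
condensate vanish, since $\Pi_2W_{12}\Pi_2=0$. The remaining terms with two
factors $Q$ are the terms containing $k$ in $H_{\rm B}$, multiplied by
$(N-\cN)/(N-1)$ or by $[(N-\cN)(N-\cN-1)]^{1/2}/(N-1)$. Replacing these factors
by unity causes an error of at most $C\delta\av{\cA+1}$. For the other terms we
use $|W_{12}|\le C(1+h_1+h_2)$, which implies
\[
\av{Q_1Q_2|W_{12}|Q_1Q_2}\le C\delta\av\cA/N,\qquad
\av{Q_1\Pi_2|W_{12}|Q_1\Pi_2}\le C\av\cA/N ,
\]
where $|W_{12}|$ denotes the absolute value. The term with four factors $Q$ is
thus at most $C\delta\av\cA$, and by the Schwarz inequality the terms with three
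are at most $C\sqrt\delta\av\cA$. The last term of Eq.\ (\ref{split}) is at most
$C\av{Q_1}^{1/2}\le C\sqrt\delta$. Altogether, with $C$ independent of $\delta$,
\begin{equation}
|\av{K-E_{\rm H}-H_{\rm B}}|\le C\sqrt\delta\,\av{\cA+1}.
\label{bog}
\end{equation}
On the other hand, for states containing only components with
$\cN\ge\delta N/2$, Eq.\ (\ref{rough}) shows that
$\av K\ge E_{\rm H}+c_\delta N$ for large $N$, with $c_\delta>0$.

To join the two regions, take smooth real functions $f_1,f_2$ of $\cN/\delta N$
with $f_1^2+f_2^2=1$, such that $f_1$ is unity below $1/2$ and zero above 1.
Then $K-\sum_af_aKf_a=\frac12\sum_a[f_a,[f_a,K]]$. Since $K$ changes $\cN$ by at
most two, the double commutators involve only $\cN\le\delta N+2$, and by the
bound on $|W_{12}|$ they are at most $C_\delta N^{-2}[\cA(1-\cN/N)+N]$ in
magnitude. Furthermore,
\[
\av{\cA(1-\cN/N)}\le N\av{(1+h_1)\Pi_2}
\le CN\av{1+\bp_1^2+\omega^2r_{12}^2}\le C\av{K+CN}.
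\]
The second step follows from
$\omega(\br_1-\bar\br)\Pi_2=\omega\Pi_2\br_{12}+\omega\Pi_2(\br_2-\bar\br)$, in
which the last operator is uniformly bounded. We thus arrive at
\begin{equation}
(1+C_\delta N^{-2})(K-E_{\rm H})\ge
f_1\big[H_{\rm B}-C\sqrt\delta(\cA+1)\big]f_1+c_\delta Nf_2^2-C_\delta/N .
\label{ims}
\end{equation}
Choosing $\delta$ small and using $H_{\rm B}\ge c\cA-C$, we find
\begin{equation}
K\ge Ne_N+c\,\cN-C .
\label{coer}
\end{equation}

Equation (\ref{ims}) also yields a gap. Let $E_1(K)$ and $E_2(K)$ be the two
lowest levels, defined by the minimax principle. Applying Eq.\ (\ref{ims}) to
states orthogonal to $f_1\Omega$ gives
$E_2(K)\ge E_{\rm H}+E_{\rm B}+\kappa-C\sqrt\delta-o(1)$. Since $\av\cA$ is
bounded in the state $\Omega$, the norm of $f_1\Omega$ tends to unity, and by
the double-commutator identity its Bogoliubov energy is $E_{\rm B}+o(1)$. From
Eq.\ (\ref{bog}) we then have $E_1(K)\le E_{\rm H}+E_{\rm B}+C\sqrt\delta+o(1)$.
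As $\delta$ is arbitrary, for every $L$,
\begin{equation}
\liminf_{N\to\infty}\,[E_2(K)-E_1(K)]\ge\kappa .
\label{gapK}
\end{equation}

We now transfer this gap to $H_{\rm int}$, by showing that for large $L$ the
pinning costs the same energy, $d/2$, for all low internal states. Let $E$ be
the bottom of the spectrum of $H_{\rm int}$. A product trial state for $K_0$
shows that $E\le Ne_N$. The uncertainty relation gives
${\bf P}^2+{\bf G}^2\ge\sum_{i,\alpha}g'(r_{i\alpha})$, and by
Eq.\ (\ref{rough}) the right side may be evaluated in the condensate. Hence
\begin{equation}
E_1(K)\ge E+d/2-\epsilon_L-o(1).
\label{E1}
\end{equation}

For an upper bound on $E_2(K)$ we define a center ${\bf M}$ of each
configuration by $\sum_i\bg(\br_i-{\bf M})=0$. Like the regularized median of
Ref.\ \cite{bs}, it is insensitive to a few distant particles. The difference
${\bf M}-{\bf R}$ depends only on the internal coordinates, and
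$|{\bf G}|\le N|{\bf M}|$ because $0<g'\le1$. For a fixed component $\alpha$,
the numbers $t_i=\tanh[(r_{i\alpha}-M_\alpha)/L]$ add up to zero, so
$\sum_it_i^2=\sum_{i,j}(t_i-t_j)^2/2N\le NS$. Implicit differentiation then
gives, for $S<1$,
\begin{equation}
\sum_i|\nabla_iM_\alpha|^2=\frac{\sum_i(1-t_i^2)^2}{[\sum_i(1-t_i^2)]^2}
\le\frac1{N(1-S)} .
\label{gradM}
\end{equation}

Suppose that the second minimax level of $H_{\rm int}$ were below $E+\kappa/2$
for arbitrarily large $N$. There would be a two-dimensional space of internal
states $\psi$ with $\av{H_{\rm int}-E}\le\kappa/2$, and Eq.\ (\ref{size}) would
hold uniformly on it. Take smooth functions $\theta(S)$ and $\tilde\theta(S)$,
with $\theta^2+\tilde\theta^2=1$, such that $\theta$ is unity for $S\le\epsilon$
and zero for $S\ge2\epsilon$. For normalized $\psi$ we have
$\|\theta\psi\|^2\ge1-\epsilon_L/\epsilon-o(1)$. Since
$\sum_i|\nabla_iS|^2\le16/NL^2$, splitting $\psi$ into $\theta\psi$ and
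$\tilde\theta\psi$ costs an energy $O(1/N)$. As $H_{\rm int}-E\ge0$, it follows
that $\av{\theta\psi|H_{\rm int}-E|\theta\psi}\le\kappa/2+o(1)$.

As trial states for $K$ we use $\theta\psi\,\chi({\bf M})$, where
$\chi({\bf M})=(N/\pi)^{d/4}\exp(-N{\bf M}^2/2)$. At fixed internal coordinates,
integration over ${\bf R}$ is the same as integration over ${\bf M}$. The norm
is therefore $\|\theta\psi\|$, and the cross term in the kinetic energy vanishes
because $\int\chi\nabla\chi=0$. By Eq.\ (\ref{gradM}) the gradient of $\chi$
contributes at most $d/[4(1-2\epsilon)]$ to the energy of the normalized state.
The pinning term contributes at most $N\av{{\bf M}^2}/2=d/4$. Hence
\begin{equation}
E_2(K)\le E+\frac{\kappa/2}{1-\epsilon_L/\epsilon}
+\frac{d}{2(1-2\epsilon)}+o(1).
\end{equation}
If we choose first $\epsilon$ small and then $L$ large, this contradicts
Eqs.\ (\ref{gapK}) and (\ref{E1}). For large $N$, therefore, $H_{\rm int}$ has a
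nondegenerate ground state $\psi_0$ and a gap of at least $\kappa/2$.

Finally, set $L=1$ and consider $\Psi_0=\psi_0\,\chi({\bf R})$. This is the
ground state of $K_0+N{\bf R}^2/2$, whose gap is at least
$\Gamma=\min(1,\kappa/2)$. By inversion symmetry $\av{\bf G}=0$, and the $f$-sum
rule gives
\begin{equation}
\Gamma\av{{\bf G}^2}\le\frac12\sum_{i,\alpha}\av{g'(r_{i\alpha})^2}
\le\frac{Nd}{2}.
\end{equation}
Thus $\av K\le Ne_N+d/4+d/4\Gamma$ in the state $\Psi_0$, and Eq.\ (\ref{coer})
shows that $\av\cN\le C$, so that $\lambda_1\ge N-C$. Since $\Psi_0$ is a
product of an internal state and a center-of-mass state, Eq.\ (\ref{upper})
gives $\lambda_1^{\rm J}\ge N-C-d$. This completes the proof of
Eq.\ (\ref{main}).

For a contact attraction in one dimension, which lies outside the class of
potentials just treated, the depletion of the untrapped cloud can be calculated
directly. A change of the coupling constant only rescales lengths, and leaves
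the $\lambda_j^{\rm J}$ unchanged. With $n=N-1$ we may therefore write the exact
bound state \cite{mcguire} as $\psi_0\propto\exp(-\sum_{i<j}|r_{ij}|/n)$. Its
position correlations at fixed center of mass were obtained by Castin
\cite{castin}, and laboratory density matrices of localized superpositions by
Ayet and Brand \cite{ayet}. Let $z_1<\ldots<z_n$ be the positions of particles
$2,\ldots,N$ relative to $R'$, and let $y=r_1-R'$. Apart from a rescaling of the
coordinate, $\rho^{\rm J}$ is proportional to the average of $f(y)f(y')$, where
\begin{equation}
f=e^{-U},\qquad U(y)=\frac1n\sum_j|y-z_j|\ge|y| .
\end{equation}
The weight in this average is $\exp[-2\sum_ll(n-l)(z_{l+1}-z_l)/n]$, so the
spacings $z_{l+1}-z_l$ are independent exponential variables with means
$n/[2l(n-l)]$. We denote their relative deviations from the means by $\zeta_l$;
these have unit variance. The $l$th spacing enters $z_j$ with coefficient $l/n$
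if $l<j$, and $-(n-l)/n$ otherwise. The mean of $z_j$ is therefore
\[
\bar z_j=\frac12\Big(\sum_{l=1}^{j-1}\frac1l-\sum_{l=1}^{n-j}\frac1l\Big).
\]
The deviation $\Delta_j=z_j-\bar z_j$ has variance at most $1/\min(j,n+1-j)$,
and its fourth moment is at most nine times the square of the variance.

Let $U_0\ge|y|$ be the function $U$ for the mean positions, and let $s(y)$ be
the fraction of the $\bar z_j$ that lie below $y$. As $n\to\infty$ we have
$s\to(1+\tanh y)/2$ and $U_0\to\ln(2\cosh y)$. Since $\sum_j\Delta_j=0$, the
part of $U-U_0$ linear in the deviations is
\begin{equation}
U_1(y)=-\frac2n\sum_{\bar z_j<y}\Delta_j
=\frac1n\sum_{l=1}^{n-1}\zeta_l\,\Lambda_{l/n}(s(y)),\qquad
\Lambda_t(s)=\min\Big(\frac st,\frac{1-s}{1-t}\Big).
\end{equation}
The remainder $U-U_0-U_1$ is a sum over $j$ of functions that are bounded by
$2|\Delta_j|/n$ and vanish outside an interval of length $|\Delta_j|$. Its
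root-mean-square norm is thus at most
$(2/n)\sum_j\av{|\Delta_j|^3}^{1/2}=O(n^{-3/4})$. The error made in expanding
the exponential to first order is at most $e^{-|y|}(\sum_j|\Delta_j|/n)^2/2$,
whose root-mean-square norm is $O(1/n)$. In this norm, therefore,
$f=e^{-U_0}(1-U_1)+O(n^{-3/4})$.

The average of $f(y)f(y')$ is the sum of $\av{f(y)}\av{f(y')}$ and a covariance
with trace $O(1/n)$. By first-order perturbation theory,
$1-\lambda_1^{\rm J}/N$ is the trace of the covariance on the space orthogonal
to $\av f$, divided by $\|\av f\|^2$, with an error $O(n^{-2})$. Consequently
\[
1-\frac{\lambda_1^{\rm J}}{N}=
\frac1{n^2}\sum_{l=1}^{n-1}{\rm Var}\,\Lambda_{l/n}(s(y))+o(1/n),
\]
where the variance is taken over $y$ with the normalized weight $e^{-2U_0}$. In
the limit this weight is $\frac12{\rm sech}^2y$, so $s$ is uniformly distributed
between 0 and 1. The same is then true of $\Lambda_t(s)$ for every $0<t<1$, and
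its variance is $1/12$. We conclude that
\begin{equation}
\lim_{N\to\infty}(N-\lambda_1^{\rm J})=\frac1{12}.
\label{twelfth}
\end{equation}
The internal depletion of an interacting cloud thus need not tend to zero.

As a check, we compare Eq.\ (\ref{twelfth}) with the value $1/3$ obtained in the
Bogoliubov approximation when the zero modes are omitted \cite{anglin}. That
value is the total weight of the hole amplitudes
$e^{iqy}\,{\rm sech}^2y/[\sqrt{2\pi}(1+q^2)]$. Their components along the
condensate orbital have total weight $(\pi/16)\int dq\,{\rm sech}^2(\pi q/2)=1/4$,
and the difference is indeed $1/12$.

These results show that the physical picture of Ref.\ \cite{pp} is correct for
interacting mean-field clouds with a nondegenerate Hartree minimum, including
self-bound ones, provided that Jacobi coordinates are used. By
Eq.\ (\ref{nogo}), the original coordinates fail for every state.
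Equations (\ref{upper})--(\ref{equiv}) give the Jacobi occupation numbers a
meaning that does not rest on a choice of coordinates, since they are, within
the stated errors, the ordinary occupation numbers of the cloud when its center
of mass is optimally localized. Those inequalities also apply to strongly
correlated systems such as helium droplets. They do require the center of mass
to separate, and we have not treated anharmonic traps, in which it does not.

\begin{thebibliography}{99}
\bibitem{po} O.\ Penrose, Philos.\ Mag.\ {\bf 42}, 1373 (1951); O.\ Penrose and
L.\ Onsager, Phys.\ Rev.\ {\bf 104}, 576 (1956); C.\ N.\ Yang, Rev.\ Mod.\
Phys.\ {\bf 34}, 694 (1962).
\bibitem{wilkin} N.\ K.\ Wilkin, J.\ M.\ F.\ Gunn, and R.\ A.\ Smith, Phys.\
Rev.\ Lett.\ {\bf 80}, 2265 (1998).
\bibitem{pp} C.\ J.\ Pethick and L.\ P.\ Pitaevskii, Phys.\ Rev.\ A {\bf 62},
033609 (2000).
\bibitem{gajda} M.\ Gajda, Phys.\ Rev.\ A {\bf 73}, 023603 (2006).
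\bibitem{yamada} T.\ Yamada, Y.\ Funaki, H.\ Horiuchi, G.\ R\"opke, P.\ Schuck,
and A.\ Tohsaki, Phys.\ Rev.\ A {\bf 78}, 035603 (2008); Phys.\ Rev.\ C
{\bf 79}, 054314 (2009).
\bibitem{suzuki} Y.\ Suzuki and M.\ Takahashi, Phys.\ Rev.\ C {\bf 65}, 064318
(2002).
\bibitem{gs} P.\ Grech and R.\ Seiringer, Commun.\ Math.\ Phys.\ {\bf 322}, 559
(2013).
\bibitem{lnss} M.\ Lewin, P.\ T.\ Nam, S.\ Serfaty, and J.\ P.\ Solovej,
Commun.\ Pure Appl.\ Math.\ {\bf 68}, 413 (2015).
\bibitem{bs} M.\ Brooks and R.\ Seiringer, Probab.\ Math.\ Phys.\ {\bf 3}, 939
(2022), arXiv:2111.13864.
\bibitem{navratil} P.\ Navr\'atil, Phys.\ Rev.\ C {\bf 70}, 014317 (2004).
\bibitem{newton} Uniqueness is due to E.\ H.\ Lieb, Stud.\ Appl.\ Math.\
{\bf 57}, 93 (1977); compactness of minimizing sequences to P.-L.\ Lions, Ann.\
Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire {\bf 1}, 109 (1984); and for
nondegeneracy see E.\ Lenzmann, Anal.\ PDE {\bf 2}, 1 (2009).
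\bibitem{lnr} M.\ Lewin, P.\ T.\ Nam, and N.\ Rougerie, Adv.\ Math.\ {\bf 254},
570 (2014), arXiv:1303.0981.
\bibitem{nns} P.\ T.\ Nam, M.\ Napi\'orkowski, and J.\ P.\ Solovej, J.\ Funct.\
Anal.\ {\bf 270}, 4340 (2016), arXiv:1508.07321.
\bibitem{mcguire} J.\ B.\ McGuire, J.\ Math.\ Phys.\ {\bf 5}, 622 (1964).
\bibitem{castin} Y.\ Castin, Eur.\ Phys.\ J.\ B {\bf 68}, 317 (2009).
\bibitem{ayet} A.\ Ayet and J.\ Brand, arXiv:1510.04311.
\bibitem{anglin} W.\ Sroyngoen and J.\ R.\ Anglin, arXiv:2502.09016.
\end{thebibliography}

\end{document}
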